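\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\bK{\mathbb K}
\newcommand\bT{\mathbb T}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\fg{\mathfrak g}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\bp{\mathbf p}
\newcommand\bq{\mathbf q}
\newcommand\one{\mathbf 1}
\newcommand\bl{{\boldsymbol\lambda}}
\newcommand\bmu{{\boldsymbol\mu}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
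\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\title{Mackey Lie algebras and universal monoidal categories\\ for arbitrary families of subobjects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field of characteristic $0$, we construct a tensor category which is universal for two objects $A$, $B$ with a pairing $A\otimes B\to\one$ and with families of subobjects indexed by two arbitrary semilattices. In particular, both objects may carry filtrations of any order type. The category is a full subcategory of the category of modules over a Mackey Lie algebra. We determine precisely when the universal functor is exact. For transfinite filtrations we describe the simple and injective objects, compute all Ext-groups between simple objects, and prove Koszulity. We also show that the universal functor extends to the Grothendieck envelope if and only if both filtrations are continuous.
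\end{abstract}

\section*{Introduction}

Categories of tensor modules over Lie algebras of infinite matrices solve natural universal problems. The basic example is the category $\bT_{\mathfrak{sl}(\infty)}$ of \cite{DPS}. Sam and Snowden \cite{SS} showed that a left exact tensor functor from it to a tensor category $\cD$ amounts to a pairing $\bq:A\otimes B\to\one$ in $\cD$.

The Mackey Lie algebras of \cite{PS} make it possible to take subobjects into account. Chirvasitu and Penkov treated one subobject of $A$ in \cite{CP1}, and a transfinite filtration of $A$ in \cite{CP2}. Their universal category $\bT_\alpha$ consists of modules over the Mackey Lie algebra of a diagonalizable pairing $V_*\times V\to\bK$ of dimension $\alpha$, with $A=V^*$ and $B=V$. The object $B$ is not filtered there.

Filtering both objects is harder, since the pairing does not extend invariantly to $V^*\times(V_*)^*$. In \cite{CP3} this was overcome, for one subobject on each side, by passing to free modules over the injective hull of the trivial module. Penkov and Tsanov \cite{PT} carried that method to finite filtrations on both sides and computed the Ext-groups between simple objects. To our knowledge, \cite{CP2} and \cite{PT} are the most general results to date. In all these papers the universal functor is only asserted to be left exact.

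Here we remove the restrictions on the index sets. Let $P$ and $Q$ be arbitrary join-semilattices with least element. We construct a Mackey Lie algebra $\fg$ and a full abelian tensor subcategory $\bT_{P,Q}$ of $\fg$-mod for which the following holds (Theorem \ref{th.univ}).
\begin{itemize}
\item Every pairing $\bq:A\otimes B\to\one$ with subobjects $(A_p)_{p\in P}$ and $(B_r)_{r\in Q}$, joins corresponding to sums, determines a unique left exact tensor functor $\cF:\bT_{P,Q}\to\cD$.
\item $\cF$ is exact if and only if both families generate distributive lattices and $\bq$ has infinite rank on their finite intersections, the index $0$ being excluded.
\end{itemize}
This covers two filtrations of arbitrary order types, and also two arbitrary families of subobjects. No auxiliary algebra of coefficients is needed, because we do not require the pairing that defines $\fg$ to be diagonalizable.

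When $P$ and $Q$ are ordinals, $\bT_{P,Q}$ is the category of all subquotients of finite sums of mixed tensor powers of two modules, and $\bT_\alpha$ is a special case. We then compute the Ext-groups between simple objects. This question was left open in \cite{CP2} and answered for finite filtrations in \cite{PT}. We also prove that $\cF$ extends to the Grothendieck envelope exactly when the filtrations are continuous at limit ordinals.

Finally, a word on methods. We use a coloured version of the downward walled Brauer category of \cite{SS}; without a pairing, and for a finite chain of colours, such categories appear in the work of Yu \cite{Yu}. The exactness criterion relies on Deligne's idea of splitting an object over a faithfully flat algebra \cite[\S2]{De}. It is a nonrigid relative of the theorem of Entova-Aizenbud, Hinich and Serganova \cite{EHS} on objects annihilated by no Schur functor. The link with Lie algebras is a density theorem, in the spirit of the dense subalgebras of \cite{PS} and the homogeneous tensor spaces of \cite{HS}.

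\section{Background}

The field $\bK$ is algebraically closed of characteristic $0$. As in \cite{CP2}, a \emph{tensor category} is a $\bK$-linear abelian symmetric monoidal category with biexact tensor product, and a \emph{tensor functor} is a $\bK$-linear symmetric monoidal functor. We write $\bullet_\lambda$ for Schur functors, $\lambda^\perp$ for the transposed Young diagram, and $N^\lambda_{\mu,\nu}$ for Littlewood--Richardson coefficients.

For a nondegenerate pairing $\bp:U^0\times W^0\to\bK$, the \emph{Mackey Lie algebra} $\fgl^M(U^0,W^0)$ consists of the endomorphisms $g$ of $U^0$ that have an adjoint $g^*:W^0\to W^0$. It acts on $W^0$ by $-g^*$.

A \emph{semilattice} is a poset with finite joins, including a least element $0$. Subsemilattices contain $0$. An ordinal $a\ge1$ is regarded as the semilattice of all smaller ordinals.

\begin{definition}
Let $P,Q$ be semilattices. A \emph{$(P,Q)$-pair} in a tensor category is a morphism $\bq:A\otimes B\to\one$ together with subobjects $A_p\subseteq A$ ($p\in P$) and $B_r\subseteq B$ ($r\in Q$) such that $A_0=0$, $A_{p\vee p'}=A_p+A_{p'}$, and likewise for $B$.
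\end{definition}

For totally ordered $P$ this is just an increasing filtration starting at $0$. If $P$ is an ordinal $a$, we put $A_a=A$. An arbitrary family $(A_i)_{i\in I}$ is covered by letting $P$ consist of the finite subsets of $I$.

\begin{definition}
A pairing $\bq$ has \emph{infinite rank} if
\[
\bq^{\otimes n}\circ(z\otimes\id):A^{\otimes n}\otimes B^{\otimes n}\to\one
\]
is an epimorphism for all $n$ and all nonzero $z\in\bK S_n$. A $(P,Q)$-pair is \emph{regular} if
\begin{enumerate}[(R1)]
\item the $A_p$ generate a distributive lattice of subobjects, and so do the $B_r$;
\item $\bq$ has infinite rank on $\bigl(\bigcap_{p\in P_1}A_p\bigr)\otimes\bigl(\bigcap_{r\in Q_1}B_r\bigr)$ for all finite $P_1\subseteq P\setminus\{0\}$ and $Q_1\subseteq Q\setminus\{0\}$.
\end{enumerate}
\end{definition}

For vector spaces, infinite rank has its usual meaning. For ordinals, regularity just says that $\bq$ has infinite rank on $A_1\otimes B_1$.

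The next lemma is standard; it also underlies the universality results of \cite{SS,CP1}.

\begin{lemma}\label{le.extend}
Let $\cJ$ be a full additive monoidal subcategory of a tensor category $\cC$. Suppose that its objects are injective and that every object of $\cC$ embeds in one of them. Then restriction is an equivalence between left exact tensor functors $\cC\to\cD$ and tensor functors $\cJ\to\cD$.
\end{lemma}
\begin{proof}
Restriction identifies left exact functors on $\cC$ with additive functors on $\cJ$. The inverse sends $\Omega$ to $\cF(N)=\ker(\Omega J^0\to\Omega J^1)$, where $0\to N\to J^0\to J^1$ is exact. The same holds for functors left exact in each of several variables, such as $\cF(N)\otimes\cF(N')$ and $\cF(N\otimes N')$. Hence the monoidal structure extends uniquely, and the coherence identities can be checked on $\cJ$.
\end{proof}

\section{Coloured diagram categories}

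\subsection{Diagrams and modules}

We define a $\bK$-linear category $\cE=\cE_{P,Q}$. An object $E$ is a finite set of \emph{left} and \emph{right} points. Each point $x$ has a colour $c(x)$, in $P$ for left points and in $Q$ for right points. The space $\cE(E,F)$ has as basis the \emph{diagrams} $E\to F$, each consisting of
\begin{itemize}
\item a side-preserving injection $\iota:F\to E$ with $c(\iota x)\le c(x)$ for all $x$;
\item a bijection between the left and the right points of $E\setminus\iota F$, all of which must have colour $0$.
\end{itemize}
Diagrams are composed by composing the injections and uniting the matchings. Disjoint union makes $\cE$ symmetric monoidal. Every diagram $E\to E$ is a colour-preserving permutation; these form the group $\Aut E$.

A diagram factors uniquely as a deletion of pairs, a raising of colours, and a relabelling. So a tensor functor $\Omega:\cE\to\cD$ amounts to functors $X:P\to\cD$, $Y:Q\to\cD$ and a morphism $X_0\otimes Y_0\to\one$. The functor \emph{attached} to a $(P,Q)$-pair is the one with $X_p=A/A_p$ and $Y_r=B/B_r$.

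An \emph{$\cE$-module} is a covariant linear functor to vector spaces. Put $h_E=\cE(E,-)$. Let $\cM$ be the category of finitely presented modules, and $\cM^+$ the category of submodules of finitely generated modules. The latter is closed under subquotients and finite sums. Its objects have finite-dimensional values and vanish on all sufficiently large sets.

For $M\in\cM$, let $[M,\Omega]\in\cD$ represent the functor $Z\mapsto\Hom_\cE(M,\Hom_\cD(Z,\Omega(-)))$. It exists because $[h_E,\Omega]=\Omega(E)$ and cokernels go to kernels.

\begin{lemma}\label{le.coh}
\begin{enumerate}[(a)]
\item $\cM$ is closed under kernels and cokernels. The functor $[-,\Omega]$ is exact if its analogue for every pair of finite subsemilattices is exact.
\item If $P$ and $Q$ are ordinals, then $\cM=\cM^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For finite $P,Q$ the $h_E$ have finite length, and $\cM$ consists of all finite-length modules. In general, let $P',Q'$ be finite subsemilattices and $\cE'=\cE_{P',Q'}$. Replacing each colour by the largest element of $P'$ or $Q'$ below it defines a retraction $\rho:\cE\to\cE'$. We have $\cE(E,F)=\cE'(E,\rho F)$ for $E\in\cE'$. Thus $\rho^*$ is exact and faithful, it takes $\cE'(E,-)$ to $h_E$, and $[\rho^*M,\Omega]=[M,\Omega|_{\cE'}]$. A morphism in $\cM$ lifts to finite presentations, which involve finitely many colours. Hence it comes from some $\rho^*$, and both claims follow.

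(b) We show that each submodule $K\subseteq h_E$ is finitely generated. The colourings of a set with $m$ left and $n$ right points form the poset $\Pi=P^m\times Q^n$. Raising colours acts injectively on $h_E$, so $F\mapsto\dim K(F)$ is a bounded increasing function on $\Pi$. By Dickson's lemma for well-ordered sets, each of its level sets has finitely many minimal elements. The values of $K$ at these elements generate $K|_\Pi$. Only finitely many $(m,n)$ contribute.
\end{proof}

\subsection{A resolution}

In this subsection $P$ and $Q$ are ordinals. Let $S_E$ be the quotient of $h_E$ by the span of the noninvertible diagrams. It is concentrated on the isomorphism class of $E$, with value $\bK\Aut E$. So it is semisimple, and every simple module is a summand of some $S_E$.

A \emph{move} at $E$ either deletes one left and one right point of colour $0$, or changes the colour of one point from $s$ to $s+1$. A set $\sigma$ of moves is \emph{disjoint} if no point is involved twice. It then defines a diagram $E\to\sigma E$. Put
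\[
C_k(E)=\bigoplus_{\sigma\text{ disjoint},\ |\sigma|=k}h_{\sigma E}\otimes\textstyle\bigwedge^k\bK^\sigma .
\]
The differential is the alternating sum, over $e\in\sigma$, of precomposition with $(\sigma\setminus e)E\to\sigma E$.

\begin{lemma}\label{le.cube}
$C_\bullet(E)$ is a projective resolution of $S_E$.
\end{lemma}
\begin{proof}
For a diagram $\phi:E\to F$, let $\sigma_\phi$ consist of the deletions of the pairs matched by $\phi$ and the raisings of the points whose colour $\phi$ strictly increases. This set is disjoint, and it is empty exactly when $\phi$ is invertible. The diagram $\phi$ factors through $E\to\sigma E$ if and only if $\sigma\subseteq\sigma_\phi$, and the factorization is then unique. Thus $C_\bullet(E)(F)$ is the direct sum over $\phi$ of the augmented chain complexes of the simplices on $\sigma_\phi$.
\end{proof}

\subsection{Exactness}

We return to arbitrary semilattices.

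\begin{theorem}\label{th.exact}
If $\Omega$ is attached to a regular $(P,Q)$-pair, then $[-,\Omega]$ is exact on $\cM$.
\end{theorem}
\begin{proof}
In the first two steps $P=Q=\{0\}$. For $E$ with $m$ left and $n$ right points, put $K(m,n)=[C_\bullet(E),\Omega]$. Its $k$-th term is a sum of copies of $A^{\otimes(m-k)}\otimes B^{\otimes(n-k)}$, indexed by sets of $k$ disjoint pairs. Call it \emph{acyclic} if it is exact in positive degrees. If all $K(m,n)$ are acyclic, the higher derived functors of $[-,\Omega]$ vanish on simple modules, hence on $\cM$.

\medskip
\textbf{Step 1: $K(m,n)$ is acyclic for the standard pairing on $\bK^N$ with $N\ge mn$.}
Consider the Koszul complex of the polynomials
\[
\sum_{k=1}^Nx_{ik}y_{jk}\qquad(i\le m,\ j\le n).
\]
The dual of $K(m,n)$ is its component of degree one in each group of variables $x_{i\bullet}$ and $y_{j\bullet}$. Choose distinct indices $k(i,j)$ and set all variables other than $x_{i,k(i,j)}$ and $y_{j,k(i,j)}$ to zero. The polynomials become monomials in disjoint sets of variables. Being homogeneous, they therefore form a regular sequence.

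\medskip
\textbf{Step 2: $K(m,n)$ is acyclic for any pairing of infinite rank.}
We may assume $\cD$ essentially small, and we work in $\cC=\mathrm{Ind}(\cD^{\mathrm{op}})$. There filtered colimits are exact, and $\otimes$ is exact and preserves colimits. The pairing becomes $\omega:\one\to A\otimes B$, and $(z\otimes\id)\omega^{\otimes l}$ is a monomorphism for all $0\ne z\in\bK S_l$. The differential of $K(m,n)$ now inserts $\omega$.

Fix $N\ge mn$, $N\ge1$, and let $R=\Sym(A^{\oplus N}\oplus B^{\oplus N})$. The $i$-th copy of $A$ and the $j$-th copy of $B$ give an element $\omega_{ij}$ of the commutative ring $\Hom(\one,R)$. Put $\Delta=\det(\omega_{ij})$. Then $\Delta^k$ lands in $(\Sym^kA)^{\otimes N}\otimes(\Sym^kB)^{\otimes N}$, a summand of $A^{\otimes kN}\otimes B^{\otimes kN}$. There it has the form $(z\otimes\id)\omega^{\otimes kN}$, with $z\in\bK S_{kN}$ independent of the category. The case $A=B=\bK^N$ shows that $z\ne0$. So every $\Delta^k$ is a monomorphism, and hence so is the unit of the algebra $\Lambda=R[\Delta^{-1}]$. The functor $\Lambda\otimes-$ is therefore exact and faithful. It suffices to treat $\Lambda\otimes K(m,n)$.

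The tautological maps $A\to R$ and $B\to R$ induce $\Lambda$-linear maps $\phi_i:\Lambda\otimes A\to\Lambda$ and $\psi_j:\Lambda\otimes B\to\Lambda$ with $(\phi_i\otimes\psi_j)\omega=\omega_{ij}$. This matrix is invertible, so after changing the $\psi_j$ we may assume it is the identity. Put $a_j=(\id\otimes\psi_j)\omega$ and $b_i=(\phi_i\otimes\id)\omega$. Then $\phi_ia_j=\psi_jb_i=\delta_{ij}$, whence
\[
\Lambda\otimes A=\Lambda^N\oplus A',\qquad\Lambda\otimes B=\Lambda^N\oplus B',\qquad\omega=\sum_ia_i\otimes b_i+\omega'.
\]
Here $A'=\bigcap\ker\phi_i$, $B'=\bigcap\ker\psi_j$, and $\omega'$ lands in $A'\otimes_\Lambda B'$.

Filter $\Lambda\otimes K(m,n)$ by the number of tensorands from $A'$ and $B'$. The term $\omega'$ disappears in the associated graded complex. That complex splits according to the positions of those tensorands. Each summand is the dual of a complex from Step 1, tensored over $\bK$ with an object of $\cC$. It is therefore acyclic.

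\medskip
\textbf{Step 3: the general case.}
By Lemma \ref{le.coh} we may assume $P,Q$ finite. For a down-set $D\subseteq P$ put $A_D=\bigcap_{p\notin D}A_p$. Then $A_{D\cap D'}=A_D\cap A_{D'}$, and by distributivity
\[
A_D+A_{D'}=\bigcap_{p\notin D,\ p'\notin D'}A_{p\vee p'}=A_{D\cup D'}.
\]
Also $A_p=A_{\{s:\,s\not\ge p\}}$. Enumerate $P$ as $s_0=0,s_1,\dots$ compatibly with its order. Filter $A$ by the subobjects $A_{\{s_0,\dots,s_i\}}$, and call the $i$-th layer $A^{s_i}$. By the two identities, the $i$-th layer of the induced filtration on $A/A_p$ is $A^{s_i}$ if $s_i\ge p$, and is $0$ otherwise.

Do the same for $B$, and place $\one$ in degree $0$. This filters $\Omega$. The functor $\gr\Omega$ corresponds to $X_p=\bigoplus_{s\ge p}A^s$, to the analogous $Y_r$, and to the pairing which equals $\bq$ on $A^0\otimes B^0$ and vanishes on the other summands. Let $\Omega^0$ be the functor on $\cE^0=\cE_{\{0\},\{0\}}$ given by $A^0\otimes B^0\to\one$. By (R2) and Step 2, $[-,\Omega^0]$ is exact.

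Let $G$ be an object all of whose colours are nonzero. Write $\bar\Omega(G)$ for the tensor product of the layers named by its colours, and $M^G$ for the $\cE^0$-module $M(-\sqcup G)$. Then $h_E^G=\bigoplus_\iota h_{E\setminus\iota G}$. The sum is over the side-preserving injections $\iota:G\to E$ with $c(\iota x)\le c(x)$ whose complement has colour $0$. Sorting the summands of $\gr\Omega(E)$ by their tensorands of nonzero colour gives
\[
\gr\Omega(E)\cong\bigoplus_{G/\cong}\bigl([h_E^G,\Omega^0]\otimes\bar\Omega(G)\bigr)^{\Aut G}.
\]
This is natural in $E$. Indeed, on both sides a diagram $E\to E'$ kills the summand $\iota$ unless $\iota$ factors through an injection $G\to E'$ of the same kind. In that case it acts by the induced diagram on the complements.

Now let $C_\bullet\to M$ be a resolution by finite sums of modules $h_E$. Then $C_\bullet^G$ is a projective resolution of $M^G$, so $[C_\bullet^G,\Omega^0]$ is acyclic. Hence $[C_\bullet,\gr\Omega]$ is acyclic, and so is $[C_\bullet,\Omega]$.
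\end{proof}

\section{Generic pairs and Mackey Lie algebras}

For a graded space $U=\bigoplus_{s\in P}U^s$ put
\[
U_p=\bigoplus_{s\not\ge p}U^s,\qquad U^{\le s}=\bigoplus_{t\le s}U^t.
\]
A linear map $f:U'\to U$ on a graded subspace is \emph{filtered} if $f(U'\cap U_p)\subseteq U_p$ for all $p$. Equivalently, $f(U'\cap U^s)\subseteq U^{\le s}$ for all $s$.

\begin{definition}
A \emph{generic pair} consists of spaces $U=\bigoplus_{s\in P}U^s$ and $W=\bigoplus_{r\in Q}W^r$ with infinite-dimensional summands, a pairing $\bp:U\times W\to\bK$, and a Lie algebra $\fg$ acting on $U$ and $W$ by filtered maps and preserving $\bp$. We require the following, together with the same conditions with $U$ and $W$ exchanged.
\begin{enumerate}[(G1)]
\item No nonzero vector of $U$ is orthogonal to $W^0$.
\item For $u\in U^0$ and $w\in W^0$, some $t(u,w)\in\fg$ acts on $U$ by $x\mapsto\bp(x,w)u$ and on $W$ by $y\mapsto-\bp(u,y)w$.
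\item Let $u_1,\dots,u_k\in U$ be linearly independent and homogeneous, with $u_1\in U^s$, $s\neq0$, and let $u\in U^{\le s}$. Then there is $g\in\fg$ with $gu_1-u\in U^0$, $gu_i\in U^0$ for $i>1$, and $gW\subseteq W^0$.
\end{enumerate}
\end{definition}

With the subspaces $U_p$ and $W_r$, a generic pair is a regular $(P,Q)$-pair of $\fg$-modules. We denote the attached functor by $J$.

\subsection{Two constructions}

\begin{proposition}\label{pr.exist}
A generic pair with $\fg=\fgl^M(U^0,W^0)$ exists in each of the following cases:
\begin{enumerate}[(a)]
\item $P$ and $Q$ are ordinals;
\item $P$ and $Q$ are the semilattices of finite subsets of two sets.
\end{enumerate}
\end{proposition}

Both cases use the following setting. Let $\Sigma=\Sigma'\sqcup\Sigma''$, where each part carries an ideal of \emph{small} subsets containing all countable subsets. Let $\hat U$ be the space of functions $\Sigma\to\bK$ with finite support on $\Sigma''$. Let $U^0\subseteq\hat U$ consist of those with small support on $\Sigma'$. Define $W^0\subseteq\hat W$ by exchanging $\Sigma'$ and $\Sigma''$. The finite sum
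\[
\bp(u,w)=\sum_\sigma u(\sigma)w(\sigma)
\]
pairs $\hat U$ with $\hat W$. Put $\fg=\fgl^M(U^0,W^0)$. Using delta functions $e_\sigma$, associate with $g\in\fg$ the matrix $g(\sigma,\tau)=\bp(ge_\tau,e_\sigma)$. Its columns lie in $U^0$ and its rows in $W^0$.

\begin{lemma}\label{le.matrix}
Matrix multiplication extends the actions of $\fg$ to $\hat U$ and $\hat W$, and $\bp$ remains invariant.
\end{lemma}
\begin{proof}
For $u\in U^0$ we have $(gu)(\sigma)=\bp(u,g^*e_\sigma)=\sum_\tau g(\sigma,\tau)u(\tau)$. This sum is finite for every $u\in\hat U$.

The block $\sigma\in\Sigma''$, $\tau\in\Sigma'$ has finite rows and columns. If it had infinitely many nonzero entries, we could choose sequences $\sigma_i\in\Sigma''$, $\tau_j\in\Sigma'$ with $g(\sigma_i,\tau_j)\ne0$ exactly when $i=j$. The indicator function of $\{\tau_j\}$ would lie in $U^0$, but its image would not. So this block is finite.

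It follows that $g\hat U\subseteq\hat U$, and likewise for $\hat W$. It also follows that $\sum w(\sigma)g(\sigma,\tau)u(\tau)$ has finitely many nonzero terms for $u\in\hat U$, $w\in\hat W$. Hence $\bp(gu,w)=\bp(u,g^*w)$. Taken for $w\in W^0$, this identity determines $gu$, so the extension respects brackets.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr.exist}]
We describe $U\subseteq\hat U$; the construction of $W$ is symmetric. Supports are taken in $\Sigma'$. Conditions (G1) and (G2) will be automatic.

For (G3) we adapt the argument of \cite[Lemma 4.6]{CP2}. It suffices to find finitely supported functionals $\ell_\sigma$ on $\bK^{\Sigma'}$, indexed by the support of $u$, such that
\begin{enumerate}[(i)]
\item $\ell_\sigma(u_1)=1$ and $\ell_\sigma(u_i)=0$ for $i>1$;
\item for each small $T$, the set of $\sigma$ for which the support of $\ell_\sigma$ meets $T$ is small.
\end{enumerate}
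Indeed, put $(gv)(\sigma)=u(\sigma)\ell_\sigma(v)$ on the support of $u$, and $0$ elsewhere. By (ii), $g$ preserves $U^0$. Its adjoint sends $\hat W$ to finitely supported functions. So $g\in\fg$ is as required.

A functional with property (i) and support in a given set $Z$ exists provided no combination $u_1-\sum_{i>1}c_iu_i$ vanishes on $Z$. Note that such a combination has nonzero $s$-component, so it does not lie in $U_s$.

\medskip
\textbf{Case (a).} Let $P=a$ and $|\Sigma'|=\aleph_a$, and let small mean countable. For $1\le s\le a$, let $U_s$ consist of the functions in $\hat U$ with support of size less than $\aleph_s$. Put $U=U_a$. These spaces are $\fg$-stable because columns are countable. The filtration is continuous, with infinite-dimensional layers. Choosing complements $U^s$ to $U_s$ in $U_{s+1}$ gives the grading.

In (G3), the support of $u$ has size at most $\aleph_s$, while each combination above has support of size at least $\aleph_s$. By transfinite induction we can thus choose the $\ell_\sigma$ with pairwise disjoint supports. This gives (ii).

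\medskip
\textbf{Case (b).} We may take $P$ to consist of the finite subsets of a set $\cK$ of uncountable regular cardinals. Let $\Sigma'=\mathbb N\times\prod_{\kappa\in\cK}\kappa$. Call a set small if each coordinate $\kappa\in\cK$ is bounded on it. For $s\in P$, let $D_s=\prod_{\kappa\in s}\kappa$ with the product order. Let $U^{\le s}$ consist of the functions in $\hat U$ on whose support each coordinate $\kappa\notin s$ is bounded. Put $U=\bigcup_sU^{\le s}$.

\emph{The grading.} For $s\ne\emptyset$, let $N_s\subseteq U$ be the subspace of functions whose support does not project cofinally to $D_s$. If $v\in U^{\le t}\cap N_s$, there is $d\in D_s$ such that each point of the support has some coordinate $\kappa\in s$ below $d_\kappa$. So $v\in\sum_{\kappa\in s}U^{\le t\setminus\{\kappa\}}$. Therefore
\[
N_s=\sum_{t\not\supseteq s}U^{\le t},\qquad N_s\cap U^{\le s}=\sum_{t\subsetneq s}U^{\le t}.
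\]
Choose a complement $U^s$ to the latter space in $U^{\le s}$. It is infinite dimensional because of the factor $\mathbb N$. By induction, the $U^t$ with $t\subseteq s$ span $U^{\le s}$. Their sum is direct: in a linear relation, a nonzero term with maximal index $s$ would lie in $N_s\cap U^s=0$. Thus $U_s=N_s$.

\emph{Stability.} We use a standard fact on cofinal types: if $\kappa\in\cK\setminus s$, every function $\beta:D_s\to\kappa$ is bounded on a cofinal subset. To see this, write $D_s=D_<\times D_>$, separating the cardinals below and above $\kappa$. Since $|D_<|<\kappa$, we have $\beta'(e):=\sup_d\beta(d,e)<\kappa$ for $e\in D_>$. Suppose that no set $\{\beta'\le i\}$ with $i<\kappa$ is cofinal. For each $i$ choose $e_i$ such that $\beta'(e)>i$ for all $e\ge e_i$. The $\kappa$ elements $e_i$ have an upper bound in $D_>$, where $\beta'$ exceeds every $i<\kappa$. This contradiction proves the fact.

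Now let $v\in U^{\le s}$ and $g\in\fg$. For $d\in D_s$, obtain $v_d\in U^0$ from $v$ by erasing its values at the $\tau\in\Sigma'$ with $\tau|_s\not\le d$. For each $\sigma$ we have $(gv)(\sigma)=(gv_d)(\sigma)$ for all large $d$. Given $\kappa\notin s$, let $\beta(d)<\kappa$ bound the $\kappa$-coordinate on the support of $gv_d$. A bound for $\beta$ on a cofinal subset bounds this coordinate on the support of $gv$. Hence $gv\in U^{\le s}$.

\emph{Condition (G3).} Each combination above lies outside $N_s$. So $\ell_\sigma$ can be chosen with support in $\{\tau:\tau|_s\ge\sigma|_s\}$. If this support meets a given small set, the coordinates of $\sigma$ in $s$ are bounded. The other coordinates are bounded on the support of $u$. This is (ii).
\end{proof}

\begin{remark}\label{re.source}
The modules $U=V^*$ and $W=V$ of \cite{CP2}, for $\alpha=\aleph_a$, also form a generic pair. Here $P=1+a+1$, $Q=1$, and $U_{1+s}=V^*_{\aleph_s}$. The proof of (G3) in case (a) applies, with $\Sigma''=\emptyset$ and with small meaning finite. All our results for ordinals therefore apply to $\bT_\alpha$.
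\end{remark}

\subsection{Density}

Fix a generic pair. We write $\langle x\rangle$ for the $\fg$-submodule generated by $x$.

\begin{theorem}\label{th.dense}
If $\theta$ is an endomorphism of the $\cE$-module $J$ and $x\in\bigoplus_{i=1}^kJ(E_i)$, then $\theta x\in\langle x\rangle$.
\end{theorem}

We first prove an infinitesimal statement.

\begin{lemma}\label{le.tangent}
Let $U'\subset U$ and $W'\subset W$ be finite-dimensional graded subspaces. Let $f:U'\to U$ and $f':W'\to W$ be filtered maps with $\bp(fu,w)+\bp(u,f'w)=0$ on $U'\times W'$. Then some $g\in\fg$ restricts to $f$ and $f'$.
\end{lemma}
\begin{proof}
We may subtract elements of $\fg$ from $(f,f')$. Choose homogeneous bases $u_i$ of $U'$ and $w_j$ of $W'$. By (G3) we may assume $fU'\subseteq U^0$ and $f'W'\subseteq W^0$. By (G1) there are $w_i^*\in W^0$ dual to the $u_i$, and $u_j^*\in U^0$ dual to the $w_j$. Subtracting $\sum_it(fu_i,w_i^*)$ makes $f=0$. Then $f'W'$ is orthogonal to $U'$, and $g=-\sum_jt(u_j^*,f'w_j)$ works.
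\end{proof}

\begin{proof}[Proof of Theorem \ref{th.dense}]
Each $J(E_i)$ is a quotient of some $U^{\otimes m_i}\otimes W^{\otimes n_i}$, compatibly with $\theta$ and $\fg$. So we may assume that $x$ lies in a sum of such spaces, with $m_i+n_i\le d$. Let $\xi$ be a linear functional vanishing on $\langle x\rangle$. We must show that $\xi(\theta x)=0$.

Choose nonzero finite-dimensional graded subspaces $U',W'$ in terms of which $x$ can be written. Let $u_1,\dots,u_m$ and $w_1,\dots,w_n$ be bases of them. Using (G1), choose finite-dimensional graded $U''\supseteq U'$ and $W''\supseteq W'$ such that
\begin{itemize}
\item $\theta$ takes tensors of degree at most $d$ in $U',W'$ to tensors in $U'',W''$;
\item $W^\circ:=W''\cap W^0$ has dimension at least $mn+m$;
\item $U'\to(W^\circ)^*$ is injective and $U''\cap U^0\to(W^\circ)^*$ is surjective.
\end{itemize}
Let $H$ be the vector space of pairs of filtered maps $f:U'\to U''$, $f':W'\to W''$. Let $Z\subseteq H$ consist of the pairs preserving $\bp$, and let $z_0\in Z$ be the pair of inclusions. Letting pairs act on all tensorands, we obtain a polynomial $\varphi(f,f')=\xi((f,f')x)$ on $H$ of degree at most $d$.

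\medskip
\textbf{Step 1: the variety $Z$.} On $H\times\mathbb A^1$ consider the $mn$ homogeneous equations
\[
e_{ij}=\bp(fu_i,f'w_j)-t^2\bp(u_i,w_j).
\]
Let $O$ be the open set where $f$ induces an injection $U'\to(W^\circ)^*$. All maps $U'\to U''\cap U^0$ and $W'\to W^\circ$ are filtered. Hence the complement of $O$ has codimension $\dim W^\circ-m+1>mn$. Also, on $O$ the equations are affine-linear in $f'$ of constant rank $mn$. So their zero scheme is smooth and irreducible on $O$.

Every component of the zero scheme has codimension at most $mn$, and therefore meets $O$. The zero scheme is thus an irreducible, generically reduced complete intersection. By the unmixedness theorem \cite[Chapter 18]{Ei}, the ideal $(e_{ij})$ is prime. The locus $t\neq0$ in the zero scheme is isomorphic to $Z\times\mathbb G_m$. So $Z$ is irreducible, and it is smooth at $z_0$ because $(z_0,1)\in O$.

\medskip
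\textbf{Step 2: $\varphi$ vanishes on $Z$.} By Step 1 it suffices to show that $\varphi(\gamma)=0$ for all $N$ and all $\gamma\in Z(\bK[\epsilon]/\epsilon^N)$ reducing to $z_0$. We construct a product $\Gamma$ of operators $\exp(\epsilon^kg)$, with $k\ge1$ and $g\in\fg$, such that $\gamma=\Gamma z_0$. Such operators preserve the pairing and the subspaces $U_p$, $W_r$.

Suppose that $\Gamma^{-1}\gamma\equiv z_0+\epsilon^k(f,f')$ modulo $\epsilon^{k+1}$. Then $(f,f')$ satisfies the hypotheses of Lemma \ref{le.tangent}. With $g$ from that lemma, replace $\Gamma$ by $\Gamma\exp(\epsilon^kg)$; this increases $k$. In the end $\gamma x=\Gamma x$ has all its coefficients in $\langle x\rangle$, so $\varphi(\gamma)=0$.

Homogenizing $\varphi$ and using that $(e_{ij})$ is prime, we obtain
\begin{equation}\label{eq.ideal}
\varphi=\sum_{i,j}\varphi_{ij}\,e_{ij}|_{t=1},\qquad\deg\varphi_{ij}\le d-2.
\end{equation}

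\textbf{Step 3: conclusion.} The polynomials of bidegree $(k,l)$ on $\Hom(U',U'')\oplus\Hom(W',W'')$ are spanned by the functions $\varphi_{\eta,v}=\eta((f,f')v)$. Here $v\in U'^{\otimes k}\otimes W'^{\otimes l}$, and $\eta$ is a functional on $U''^{\otimes k}\otimes W''^{\otimes l}$. More precisely, these polynomials are the $S_k\times S_l$-coinvariants of the space of tensors $\eta\otimes v$. Since $\theta$ commutes with permutations, the rule
\[
\ell(\varphi_{\eta,v})=\eta(\theta v)
\]
defines a linear functional $\ell$ on polynomials of degree at most $d$. Note that $\varphi_{\eta,v}\varphi_{\eta',v'}=\varphi_{\eta\otimes\eta',v\otimes v'}$.

The subspace $H$ is cut out by the linear forms $\varphi_{\eta,u}$ with $u\in U'\cap U_p$ and $\eta(U''\cap U_p)=0$, and by their analogues for $W$. As $\theta$ commutes with the projection $U\to U/U_p$ in any tensorand, $\ell$ kills the multiples of these forms. So $\ell$ descends to polynomials on $H$. As $\theta$ commutes with contractions,
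\[
\ell(\varphi_{\bp\otimes\eta,\,u_i\otimes w_j\otimes v})=\bp(u_i,w_j)\,\ell(\varphi_{\eta,v}).
\]
Thus $\ell$ kills the right-hand side of \eqref{eq.ideal}, and $\xi(\theta x)=\ell(\varphi)=0$.
\end{proof}

\section{The categories $\bT_{P,Q}$}

\subsection{Tensor modules over a generic pair}

Identify $U/U_p$ with $\bigoplus_{s\ge p}U^s$, and similarly for $W$. Then $J(E)$ is a sum of homogeneous components, indexed by the colourings of $E$ that dominate the given one. Let $L(E)$ consist of those tensors in the component of the given colouring that are killed by all contractions of two points of colour $0$.

The space $L(E)$ contains the regular representation of $\Aut E$. To see this, take a product of linearly independent homogeneous vectors, with those from $U^0$ orthogonal to those from $W^0$.

Define $I_E(F)=\Hom_{\Aut E}(\cE(F,E),L(E))$. Then
\[
\Hom_\cE(M,I_E)=\Hom_{\Aut E}(M(E),L(E)),
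\]
so $I_E$ is an injective $\cE$-module. Choose equivariant projections $J(E)\to L(E)$ vanishing on the other homogeneous components. They give morphisms $J\to I_E$. Sums over $E$ below run over isomorphism classes.

\begin{lemma}
These morphisms define an isomorphism $J\cong\bigoplus_EI_E$.
\end{lemma}
\begin{proof}
Let $P',Q'$ be finite subsemilattices and $\cE'=\cE_{P',Q'}$. Let $J'\subseteq J$ be spanned by the components with colours in $P',Q'$. The morphism $J'\to I_E$ vanishes unless $E\in\cE'$. Restrict to $\cE'$ and consider $J'\to I':=\bigoplus_{E\in\cE'}I_E$.

The functor $J'$ is attached to a regular pair. By Theorem \ref{th.exact}, $\Hom(-,J')$ is exact on finite-length $\cE'$-modules, and so is $\Hom(-,I')$. The joint kernel on $J'(E)$ of the noninvertible diagrams of $\cE'$ is $L(E)$. So the two functors agree on simple modules, hence on all finite-length modules. Applying this to representable modules gives $J'(F)\cong I'(F)$ for $F\in\cE'$. Now take the union over $P',Q'$.
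\end{proof}

For $M\in\cM^+$ put
\begin{equation}\label{eq.Phi}
\Phi(M)=\bigoplus_E\Hom_{\Aut E}(M(E),L(E))\subseteq\Hom_\cE(M,J).
\end{equation}
This is an exact contravariant functor which kills no nonzero module. If $M$ is finitely generated, then $\Phi(M)=\Hom_\cE(M,J)$, which is a $\fg$-module. In general $M$ lies in a finitely generated $M_1$, and $\Phi(M)$ is the image of $\Phi(M_1)$ under restriction. So it is again a $\fg$-module.

\begin{theorem}\label{th.dual}
$\Phi$ is an anti-equivalence from $\cM^+$ onto the full subcategory of $\fg$-mod formed by the subquotients of finite sums of modules $U^{\otimes m}\otimes W^{\otimes n}$.
\end{theorem}
\begin{proof}
We first show that each $\fg$-submodule $N\subseteq\Phi(M)$ equals $\Phi(M/K)$, where $K=\bigcap_{x\in N}\ker x$. Clearly $N\subseteq\Phi(M/K)$. Let $y\in\Phi(M/K)$. It takes values in a finite sum $I=\bigoplus_{E\in\mathcal S}I_E$.

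The spaces $M(E)$ are finite dimensional. So there are $x_1,\dots,x_k\in N$ such that $K'=\bigcap\ker x_i$ agrees with $K$ at every $E\in\mathcal S$. Then $y$ vanishes on $K'$. Since $I$ is injective, $y$ extends along $M/K'\hookrightarrow J^{\oplus k}$. That is, $y=\sum\theta_ix_i$ for endomorphisms $\theta_i$ of $J$.

Extend $x_i$ to a finitely generated module containing $M$, and evaluate on generators. Theorem \ref{th.dense} then gives $\theta_ix_i\in\langle x_i\rangle$. Hence $y\in N$.

The essential image of $\Phi$ is therefore closed under subquotients. It contains the modules $J(E)=\Phi(h_E)$ and consists of subquotients of their finite sums. So it is as stated.

The functor $\Phi$ is faithful by \eqref{eq.Phi}. For fullness, let $\phi:\Phi(M)\to\Phi(M')$ be a $\fg$-homomorphism. Its graph is $\Phi(M'')$ for a quotient $M''$ of $M\oplus M'$. Let $i:M\to M''$ and $i':M'\to M''$ be the natural maps. As $\Phi(i)$ is bijective, so is $i$, and $\phi=\Phi(i^{-1}i')$.
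\end{proof}

\subsection{Arbitrary semilattices}

\begin{theorem}\label{th.real}
For any semilattices $P,Q$ there exist a Mackey Lie algebra $\fg$ and a regular $(P,Q)$-pair $(U,W,\bp)$ of $\fg$-modules, with attached functor $J$, such that
\[
\Phi=\Hom_\cE(-,J):\cM^{\mathrm{op}}\to\fg\text{-mod}
\]
is exact and fully faithful.
\end{theorem}
\begin{proof}
For ordinals, use Proposition \ref{pr.exist}(a) and Theorem \ref{th.dual}.

In general, let $\tilde P$ and $\tilde Q$ consist of the finite subsets of $P\setminus\{0\}$ and $Q\setminus\{0\}$. Take a generic $(\tilde P,\tilde Q)$-pair from Proposition \ref{pr.exist}(b), and mark the associated data with tildes. Taking joins gives maps $\pi:\tilde P\to P$ and $\pi:\tilde Q\to Q$, and a functor $\pi:\tilde\cE\to\cE$. For $p\in P$ put
\[
U_p=\bigoplus_{\pi(s)\not\ge p}U^s,
\]
and define $W_r$ in the same way. This is a regular $(P,Q)$-pair of $\fg$-modules.

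\emph{We have $\Phi\cong\tilde\Phi\circ\pi^*$.} Let $E\in\cE$ have colouring $c$, and let $\bar E$ be the same set with all colours $0$. Then $\pi^*h_E$ is a submodule of $\tilde h_{\bar E}$. It is generated by the colour-raising diagrams $\bar E\to(E,\tilde c)$ with $\pi\tilde c\ge c$. In particular, $\pi^*$ takes $\cM$ into $\tilde\cM^+$.

Thus $\tilde\Phi(\pi^*h_E)$ is the quotient of $\tilde J(\bar E)$ by the joint kernel of these diagrams. That kernel is the sum of the homogeneous components whose colouring $\tilde c$ fails to satisfy $\pi\tilde c\ge c$. So the quotient is $J(E)$. The identification is natural, since each diagram $E\to F$ is covered by the underlying diagram $\bar E\to\bar F$. Both functors take cokernels to kernels, so they agree on $\cM$.

\emph{The exact functor $\pi^*$ is fully faithful.} It is faithful because every colouring lifts. Let $\alpha:\pi^*M\to\pi^*M'$ be a morphism. Two lifts of the colouring of $E$ are dominated by their pointwise union. This is again a lift, and $\pi$ takes the two comparison diagrams to the identity. So the component of $\alpha$ at a lift of $E$ depends only on $E$. Every diagram $E\to F$ lifts too: lift both colourings, then replace $\tilde c(x)$ by $\tilde c(x)\cup\tilde c(\iota x)$ for $x\in F$. Hence these components form a morphism $M\to M'$.

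Theorem \ref{th.dual} now finishes the proof.
\end{proof}

\begin{definition}
$\bT_{P,Q}$ is the essential image of the functor $\Phi$ of Theorem \ref{th.real}. When $P,Q$ are ordinals, we use a generic $(P,Q)$-pair, such as that of Proposition \ref{pr.exist}(a).
\end{definition}

Thus $\bT_{P,Q}$ consists of the kernels of $\fg$-homomorphisms between finite sums of tensor products of the modules $U/U_p$ and $W/W_r$. A tensor product of two such kernels is again such a kernel. So $\bT_{P,Q}$ is a tensor category, and the $J(E)$ are injective in it.

\subsection{Simple objects, Ext-groups and Koszulity}

Let $P=a$ and $Q=b$ be ordinals. By Lemma \ref{le.coh}(b) and Theorem \ref{th.dual}, $\bT_{a,b}$ consists of all subquotients of finite sums of modules $U^{\otimes m}\otimes W^{\otimes n}$.

Let $\bl=(\lambda_s)_{s<a}$ and $\bmu=(\mu_r)_{r<b}$ be families of Young diagrams, almost all empty. Let $V_{\lambda_0,\mu_0}$ be the space of traceless tensors in $(U_1)_{\lambda_0}\otimes(W_1)_{\mu_0}$, and put
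\[
L_{\bl,\bmu}=V_{\lambda_0,\mu_0}\otimes\bigotimes_{s>0}(U_{s+1}/U_s)_{\lambda_s}\otimes\bigotimes_{r>0}(W_{r+1}/W_r)_{\mu_r}.
\]
Write $\bl[\phi]$ for the family $\bl$ with $\lambda_0$ replaced by $\phi$. Finally, set
\[
m_i(\bl,\bl')=\sum_{(\xi_s),(\eta_s)}\ \prod_{s<a}N^{\lambda_s}_{\xi_s,\eta_s}N^{\lambda'_s}_{\xi_s,\eta_{s-1}^\perp}.
\]
The sum is over families of Young diagrams with $\sum|\eta_s|=i$ and with $\eta_s=\emptyset$ if $s+1=a$. The symbol $\eta_{s-1}$ means $\emptyset$ when $s$ is not a successor. Define $m_j(\bmu,\bmu')$ in the same way.

\begin{theorem}
\begin{enumerate}[(a)]
\item The $L_{\bl,\bmu}$ are pairwise nonisomorphic, and they are precisely the simple objects of $\bT_{a,b}$. The injective hull of $L_{\bl,\bmu}$ is
\[
\bigotimes_s(U/U_s)_{\lambda_s}\otimes\bigotimes_r(W/W_r)_{\mu_r}.
\]
\item For all $k\ge0$,
\[
\dim\Ext^k(L_{\bl',\bmu'},L_{\bl,\bmu})=\sum_{|\zeta|+i+j=k}\ \sum_{\phi,\psi}N^{\lambda_0}_{\zeta,\phi}N^{\mu_0}_{\zeta^\perp,\psi}\,m_i(\bl[\phi],\bl')\,m_j(\bmu[\psi],\bmu').
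\]
\item $\bT_{a,b}$ is Koszul: the Ext-algebra of its simple objects is generated by its components of degrees $0$ and $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The irreducible representations of the groups $\Aut E$ are indexed by the pairs $(\bl,\bmu)$. The corresponding primitive idempotent cuts out a simple summand of $S_E$. It also cuts out a summand of $h_E$ of which this is the unique simple quotient. Apply $\Phi$, noting that $\Phi(S_E)=L(E)$.

(b) The differentials in Lemma \ref{le.cube} are sums of noninvertible diagrams. Hence
\[
\Ext^k(\Phi S_F,\Phi S_E)=\Ext^k_\cE(S_E,S_F)=\Hom(C_k(E),S_F).
\]
This space is a sum of lines indexed by the diagrams $E\to F$ that consist of $k$ disjoint moves followed by an isomorphism.

An orbit of $\Aut E\times\Aut F$ on these diagrams is specified by the number $z$ of deleted pairs and, for each side and each colour $s$, the numbers $x_s$ of unchanged points and $y_s$ of raised points. The stabilizer is $S_z\times\prod(S_{x_s}\times S_{y_s})$, the product being over both sides. It acts on the line by the sign with which it permutes the moves, that is, by the sign characters of $S_z$ and the $S_{y_s}$.

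The group $S_z$ acts on both left and right points of colour $0$ in $E$. The group $S_{x_s}$ acts on points of colour $s$ in $E$ and in $F$. The group $S_{y_s}$ acts on points of colour $s$ in $E$ and of colour $s+1$ in $F$. Frobenius reciprocity and the Littlewood--Richardson rule give the formula, with $|\zeta|=z$, $|\xi_s|=x_s$ and $|\eta_s|=y_s$.

(c) Let $e$ be a move at $E$. Define $C_{k+1}(E)\to C_k(eE)$ by sending each summand $\sigma\ni e$ identically to the summand $\sigma\setminus e$, and the other summands to zero. With the usual signs this is a chain map, and it represents a class in $\Ext^1(S_E,S_{eE})$. A basis class of $\Ext^{k+1}(S_E,S_F)$ supported on $\sigma$ factors through this map for any $e\in\sigma$. So it is a Yoneda product of classes of degrees $1$ and $k$.
\end{proof}

\section{Universality}

For ordinals $a,b$, the \emph{Grothendieck envelope} $\overline\bT_{a,b}$ consists of the $\fg$-modules that are sums of submodules from $\bT_{a,b}$. A filtration of $A$ indexed by $a$ is \emph{continuous} if $A_p=\bigcup_{s<p}A_s$ for every limit ordinal $p\le a$.

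\begin{theorem}\label{th.univ}
Let $P,Q$ be arbitrary semilattices, and let $(A,B,\bq)$ be a $(P,Q)$-pair in a tensor category $\cD$.
\begin{enumerate}[(a)]
\item There is a left exact tensor functor $\cF:\bT_{P,Q}\to\cD$, unique up to tensor isomorphism, which takes $\bp$ to $\bq$ and the projections $U\to U/U_p$, $W\to W/W_r$ to the projections $A\to A/A_p$, $B\to B/B_r$. In particular, $\cF(U_p)=A_p$ and $\cF(W_r)=B_r$.
\item $\cF$ is exact if and only if the pair is regular.
\item Suppose that $P=a$ and $Q=b$ are ordinals, and that $\cD$ is a Grothendieck category in which $\otimes$ preserves coproducts. Then $\cF$ extends to a left exact, coproduct-preserving tensor functor on $\overline\bT_{a,b}$ if and only if both filtrations are continuous. In that case, up to isomorphism, exactly one such extension preserves directed unions.
\end{enumerate}
\end{theorem}

Let $\Omega$ be the functor attached to the pair. Part (c) needs a lemma.

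\begin{lemma}\label{le.cont}
In the setting of (c), assume that both filtrations are continuous. Let $(K_i)$ be a downward directed family of submodules of $M\in\cM$ with $\bigcap K_i=0$. Then $\varinjlim_i[K_i,\Omega]=0$.
\end{lemma}
\begin{proof}
A natural transformation is determined by its components. So $[K_i,\Omega]$ embeds in the sum of the objects $[K_i|_\Pi,\Omega|_\Pi]$. Here $\Pi=a^m\times b^n$ runs over the finitely many posets of colourings on which $M$ is nonzero, and the bracket is defined for $\Pi$-modules as before. The $K_i|_\Pi$ are finitely presented, since $h_E|_\Pi$ is a finite sum of representable $\Pi$-modules. Hence
\[
G(\Theta)=\varinjlim_i[K_i|_\Pi,\Theta]
\]
is left exact in $\Theta:\Pi\to\cD$ and commutes with directed unions.

The functor $p\mapsto A/A_p$ has the continuous exhaustive filtration $(A_s+A_p)/A_p$, $s\le a$. Its $s$-th layer has constant value $A_{s+1}/A_s$ for $p\le s$ and vanishes elsewhere. The same holds for $B$. Taking tensor products in lexicographic order, we obtain a continuous exhaustive filtration of $\Omega|_\Pi$. Each layer $\Theta$ has a constant value $C$ on some set $\{\mathbf p\in\Pi:\mathbf p\le\mathbf s\}$ and vanishes elsewhere.

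For such a layer, $[K_i|_\Pi,\Theta]=K_i(\mathbf s)^*\otimes C$. This is zero for large $i$, because $M(\mathbf s)$ is finite dimensional. By transfinite induction, $G(\Omega|_\Pi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.univ}]
(a) Let $\cJ\subseteq\bT_{P,Q}$ be the full subcategory of finite sums of the $J(E)$. By Theorem \ref{th.real} it is the additive envelope of $\cE$, and it satisfies the hypotheses of Lemma \ref{le.extend}. So left exact tensor functors on $\bT_{P,Q}$ correspond to tensor functors on $\cE$.

The requirements in (a) single out $\Omega$, since the maps $A/A_p\to A/A_{p'}$ are determined by the epimorphisms from $A$, and likewise for $B$. Explicitly, $\cF(\Phi M)=[M,\Omega]$.

\medskip
(b) Sufficiency is Theorem \ref{th.exact}. Conversely, an exact tensor functor preserves finite sums and intersections of subobjects, and it preserves epimorphisms. It therefore takes the regular pair $(U,W,\bp)$ to a regular pair.

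\medskip
(c) Suppose that an extension exists, and let $p\le a$ be a limit ordinal. Each vector of $U_p$ lies in some $U_s$ with $s<p$. So the projections define a $\fg$-homomorphism
\[
U_p\to\bigoplus_{s<p}U_p/U_s.
\]
By left exactness, $\cF(U_p/U_s)=A_p/A_s$. We thus obtain a morphism $\delta:A_p\to\bigoplus_{s<p}A_p/A_s$ whose components are the projections. In a Grothendieck category, $A_p$ is the union of the preimages under $\delta$ of the finite subsums. Such a preimage lies in $A_s$ for any index $s$ missing from the subsum. So the filtration of $A$ is continuous, and the same argument applies to $B$.

Conversely, assume continuity. Let $N=\Phi(M)$ be a directed union of submodules $N_i=\Phi(M/K_i)$. Then $\bigcap K_i=0$, and $\cF(N)/\cF(N_i)$ embeds in $[K_i,\Omega]$. Lemma \ref{le.cont} gives
\begin{equation}\label{eq.union}
\cF(N)=\bigcup_i\cF(N_i).
\end{equation}
For $N\in\overline\bT_{a,b}$, put $\overline\cF(N)=\varinjlim\cF(N')$, the colimit over the submodules $N'\subseteq N$ that lie in $\bT_{a,b}$. Since $\bT_{a,b}$ is closed under subquotients and finite sums, this is a left exact functor extending $\cF$.

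If $N=\bigcup N_j$ is a directed union, apply \eqref{eq.union} to each $N'=\bigcup(N'\cap N_j)$. This shows that $\overline\cF$ preserves directed unions, and hence coproducts. It is a tensor functor, because $N_1\otimes N_2$ is the directed union of the submodules $N_1'\otimes N_2'$. Any extension preserving directed unions must be given by the same formula.
\end{proof}

\begin{remark}
An exact tensor functor $\cF$ on $\bT_{P,Q}$ is recovered from the pair formed by the objects $\cF(U_p)$ and $\cF(W_r)$. By (a) and (b), exact tensor functors $\bT_{P,Q}\to\cD$ are therefore classified by regular $(P,Q)$-pairs in $\cD$.

By Remark \ref{re.source}, part (a) contains \cite[Theorem 5.2(a)]{CP2}, with the normalization of quotients used in its proof. Part (b) shows that the functor constructed there is exact precisely when $\bq$ has infinite rank on the tensor product of $B$ with the bottom term of the filtration of $A$. Part (c) shows that for $\alpha\ge\aleph_\omega$ the extension to the Grothendieck envelope considered in \cite[Theorem 5.2(b)]{CP2} requires continuity, already for vector spaces.
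\end{remark}

\begin{thebibliography}{EHS}
\bibitem[CP1]{CP1} A. Chirvasitu, I. Penkov, \emph{Ordered tensor categories and representations of the Mackey Lie algebra of infinite matrices}, arXiv:1512.08157.
\bibitem[CP2]{CP2} A. Chirvasitu, I. Penkov, \emph{Representation categories of Mackey Lie algebras as universal monoidal categories}, arXiv:1710.00976.
\bibitem[CP3]{CP3} A. Chirvasitu, I. Penkov, \emph{Universal tensor categories generated by dual pairs}, arXiv:2008.11179.
\bibitem[DPS]{DPS} E. Dan-Cohen, I. Penkov, V. Serganova, \emph{A Koszul category of representations of finitary Lie algebras}, Adv. Math. 289 (2016), 250--278.
\bibitem[De]{De} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002), 227--248.
\bibitem[Ei]{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem[EHS]{EHS} I. Entova-Aizenbud, V. Hinich, V. Serganova, \emph{Deligne categories and the limit of categories $\mathrm{Rep}(GL(m|n))$}, arXiv:1511.07699.
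\bibitem[HS]{HS} N. Harman, A. Snowden, \emph{Ultrahomogeneous tensor spaces}, arXiv:2207.09626.
\bibitem[PS]{PS} I. Penkov, V. Serganova, \emph{Tensor representations of Mackey Lie algebras and their dense subalgebras}, arXiv:1311.5217.
\bibitem[PT]{PT} I. Penkov, V. Tsanov, \emph{Representations of large Mackey Lie algebras and universal tensor categories}, arXiv:2309.02522.
\bibitem[SS]{SS} S. Sam, A. Snowden, \emph{Stability patterns in representation theory}, arXiv:1302.5859.
\bibitem[Yu]{Yu} T. Yu, \emph{Polynomial functors on flags}, arXiv:2402.10648.
\end{thebibliography}

\end{document}
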